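\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Twisted modular $L$-values modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our subject is the non-vanishing, modulo a prime $\ell$, of the twisted critical values
$$L^*(\chi,j):=\frac{(j-1)!\,\tau(\overline\chi)\,L(f\otimes\chi,j)}{(-2\pi i)^j\,\Omega^\pm},
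\qquad 1\le j\le k-1,\quad (-1)^{j-1}\chi(-1)=\pm1,$$
as $\chi$ runs over the characters to a single modulus. Here $f=\sum a_ne(nz)$ is a newform of weight $k\ge2$ on $\Gamma_1(N)$, $\chi$ is primitive with Gauss sum $\tau(\chi)$, and $f\otimes\chi$ is the newform attached to the twist. The $\Omega^\pm$ are the cohomological periods, recalled in Section 2. Fix an isomorphism $\mathbb C\cong\overline\Q_\ell$, and let $\OO\subset\mathbb C$ be the resulting valuation ring, $\mm$ its maximal ideal and $\Bbbk=\OO/\mm$. We assume throughout that $\ell\nmid2N$ and that the residual Galois representation $\overline\rho_f$ is irreducible over $\Bbbk$.

That some twist is non-zero modulo $\mm$ goes back to Ash and Stevens [AS]. Kim and Sun [KS] study conductors which are powers of a fixed prime, and Kriz and Nordentoft [KN] study characters of fixed order. For general characters, Lee and Sun [LS] obtained the following from the dynamics of continued fractions.

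\begin{theorem}[LS]
Let $f$ have weight $2$ on $\Gamma_0(N)$, with $N\ge3$. Then there are $\gg X$ characters $\chi$ to moduli $n\le X$ for which $L^*(\chi,1)\notin\phi(n)\mm$. For imprimitive $\chi$ the value is modified by Euler factors at the primes dividing $n$.
\end{theorem}

This is about one character for each modulus, on average. Lee and Sun contrast it with the case of Dirichlet $L$-values, where Burungale and Sun [BS] find $\gg n^{1/2-\epsilon}$ such characters to an individual modulus $n$. We prove a bound of the latter kind for newforms.

For a prime $q\nmid N\ell$, let $\mathcal N^\pm(q)$ be the number of primitive $\chi$, with conductor dividing $Nq$ and divisible by $q$, such that
$$L^*(\chi,j)\notin\phi(Nq)\,\mm$$
for some $j$ with $(-1)^{j-1}\chi(-1)=\pm1$. When $\ell\nmid\phi(Nq)$ this is non-vanishing modulo $\mm$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
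\mathcal N^\pm(q)\gg\frac{q^{1/3}}{\log q}
\end{equation}
for every large $q$, with constants that do not depend on $f$, $k$, $N$ or $\ell$.

The Manin relations express a modular symbol on one side of a triangle in $\PP(\Fq)$ through its values on the other two sides. If only $d$ twists survive modulo $\mm$, then each side carries about $d$ unknowns. We show that, apart from boundary symbols, the relations then have at most $O(d^3\log^3q)$ independent solutions. On the other hand, Ihara's lemma supplies at least $q-1$. The main step is Theorem \ref{thm:rigid}. It concerns a system of linear equations, invariant under the affine group of $\Fq$, with $d$ unknowns at each point. It says that on $O(d\log^2q)$ random points such a system already has only constant solutions.

\section{Preliminary reductions}

Fix the sign $\pm$ and a prime $q\ge5$ not dividing $N\ell$. Put $\Gamma=SL_2(\Z)$, $M=Nq$, $R=N\ell$, and
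$$\sigma=\mat0{-1}10,\quad U=\mat1101,\quad U'=\mat1011,\quad
\varepsilon=\mat{-1}001,\quad \delta_u=\mat100u .$$
Let $\mathcal D$ be the group of divisors of degree $0$ on $\PP(\Q)$, and write $\{z,z'\}=(z')-(z)$. A \emph{symbol} is a $\Gamma$-equivariant homomorphism from $\mathcal D$ to a $\Gamma$-module. By Manin [Man], it is determined by its value $\lambda$ at $\{0,\infty\}$, and
\begin{equation}\label{eq:manin}
\lambda=-\sigma\lambda,\qquad \lambda=U\lambda+U'\lambda .
\end{equation}

For $g=\mat abcd$ of positive determinant put $(F|g)(z)=\det g\,(cz+d)^{-k}F(gz)$. For a prime $p\nmid n$, a \emph{Hecke system modulo $n$} is a set of $p+1$ integer matrices $\xi_i\equiv\delta_p\bmod n$ of determinant $p$, with distinct kernels modulo $p$. The Hecke operator on $S_k(\Gamma(n))$ is $T_pF=p^{k-2}\sum_iF|\xi_i$. We have $T_pf=a_pf$ for $n=N$, and $F(z)\mapsto F(nz)$ carries $T_p$ to the usual operator on $S_k(\Gamma_1(n^2))$.

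Let $\mathcal P$ be the module of binary forms of degree $k-2$ over $\OO$, with the action $(gP)(v)=P(g^{-1}v)$ on column vectors $v$. Put $I(D,P)=\int_Df(z)P(z,1)\,dz$, so that
\begin{equation}\label{eq:slash}
I(gD,gP)=\int_D(f|g)(z)P(z,1)\,dz,
\end{equation}
and put $I^\pm(D,P)=\frac12\big(I(D,P)\pm I(\varepsilon D,\varepsilon P)\big)$. This function is invariant under $\Gamma_1(N)$, and it is non-zero by the Eichler--Shimura isomorphism. Its values span a finitely generated, hence principal, $\OO$-module. We define $\Omega^\pm$ to be a generator, and we write $[D,P]\in\Bbbk$ for the reduction of $I^\pm(D,P)/\Omega^\pm$.

Let $\EE$ be the space of $\Bbbk$-valued functions $F(A,P)$ of $A\in GL_2(\Z/N)$ and $P\in\mathcal P/\mm\mathcal P$ which are linear in $P$. It has finite dimension, and $GL_2(\Z/R)$ acts on it by $(gF)(A,P)=F(Ag,g^{-1}P)$. We obtain a non-zero symbol $\Phi$ with values in $\EE$ by setting
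$$\Phi(D)(A,P)=[\gamma D,\gamma P]\qquad\text{if }A\equiv\gamma\bmod N,\ \gamma\in\Gamma,$$
and $\Phi(D)(A,P)=0$ if $\det A\ne1$.

We now bring in $q$. The coset $\Gamma g$ of an integer matrix of determinant $q$ is determined by the kernel of $g$ modulo $q$, which is a point $x\in\PP(\Fq)$. Let $g_x$ be a representative, and put
$$\Psi(D)(x)=g_x^{-1}\Phi(g_xD),\qquad m=\Psi\{0,\infty\}.$$
This does not depend on the representative. Since $g_x\gamma$ has kernel $\gamma^{-1}x$, $\Psi$ is a symbol with values in the functions $\PP(\Fq)\to\EE$, for the action $(\gamma m)(x)=\gamma\,m(\gamma^{-1}x)$.

Let $V_f$ be the space spanned by the functions
$$y\mapsto m(x/y)\quad(y\in\Fq^*),\qquad x\in\PP(\Fq).$$
It is stable under dilations of $y$. By the first relation in (\ref{eq:manin}), its elements take values fixed by $-1=\sigma^2\in\Gamma$, and
\begin{equation}\label{eq:flip}
V_f\text{ is stable under }F(y)\mapsto\sigma F(1/y).
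\end{equation}

Merel [Mer] expressed the Manin symbols of a newform of weight $2$ through twisted $L$-values. We need only the shape of such a formula and the integrality of its coefficients.

\begin{lemma}[Expansion in characters]\label{lem:expand}
$\dim V_f\le\mathcal N^\pm(q)+3$.
\end{lemma}

\begin{proof}
The cosets $\Gamma(N)g$ of integer matrices of determinant $q$ correspond to the pairs $(x,A)$ with $\det A=q$, where $x$ is the kernel of $g$ modulo $q$ and $A=g\bmod N$. For such a pair,
$$m(x)(A,P)=[g\{0,\infty\},gP],$$
and $m(x)(A,P)=0$ for the other $A$. Fix $g$. For $(u,M)=1$ let $g^{(u)}$ correspond to $(ux,\delta_u^{-1}A\delta_u)$. The forms $f|g^{(u)}$ lie in $S_k(\Gamma(M))$.

Let $p\nmid M$ and let $\xi_i$ be a Hecke system modulo $M$. The matrices $g^{(u)}\xi_i$ and $g^{(up)}$ have the same kernel modulo $q$. Hence the matrices $g^{(u)}\xi_i\,(g^{(up)})^{-1}$ are integral, and they form a Hecke system modulo $N$. So $T_p(f|g^{(u)})=a_p\,f|g^{(up)}$, and for $\chi\bmod M$ the form
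$$F_\chi=\sum_{u\in(\Z/M)^*}\overline\chi(u)\,f|g^{(u)}$$
satisfies $T_pF_\chi=\chi(p)a_pF_\chi$. By the theory of newforms [Mi, \S4.6],
$$F_\chi(Mz)=\sum_{n\mid M^2}c_n\,(f\otimes\chi)(nz)$$
for some constants $c_n$. The $q$-expansion principle [Ka, \S1.6] shows that $f|\gamma$ has Fourier coefficients in $\OO$ for every $\gamma\in\Gamma$, because $\ell\nmid2N$. Each $g^{(u)}$ is such a $\gamma$ times an upper triangular integer matrix of determinant $q$, so $F_\chi$ has coefficients in $\OO$ too. As $f\otimes\chi$ has integral coefficients and first coefficient $1$, induction on $n$ gives $c_n\in\OO$. Therefore
$$\int_0^{i\infty}F_\chi(z)z^{j-1}\,dz\in\frac{(j-1)!\,L(f\otimes\chi,j)}{(-2\pi i)^j}\,\OO .$$

Take $P=X^{j-1}Y^{k-1-j}$. We have $\varepsilon P=(-1)^{j-1}P$ and $\varepsilon g^{(u)}\varepsilon\in\Gamma(N)g^{(-u)}$. The Gauss sums are units of $\OO$. So (\ref{eq:slash}) and orthogonality give
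\begin{equation}\label{eq:expansion}
\frac{I^\pm(g^{(u)}\{0,\infty\},g^{(u)}P)}{\Omega^\pm}
=\sum_{\substack{\chi\bmod M\\(-1)^{j-1}\chi(-1)=\pm1}}\chi(u)\,b_\chi\,\frac{L^*(\chi,j)}{\phi(M)},
\end{equation}
where $b_\chi\in\OO$ does not depend on $u$, and $\chi$ is replaced in $L^*$ by the primitive character inducing it.

Let $u_0\equiv1\bmod N$ be a primitive root modulo $q$. Write
$$(Z-1)\prod_\chi\big(Z-\chi(u_0)\big)=\sum_i\pi_iZ^i,$$
the product being over the characters counted by $\mathcal N^\pm(q)$. Multiply (\ref{eq:expansion}) at $u=u_0^i$ by $\pi_i$ and sum over $i$. The counted characters drop out, and so do those of conductor dividing $N$. The other terms lie in $\mm$. Thus $\sum_i\pi_i\,m(u_0^ix)=0$ for all $x$. The generators of $V_f$ with $x\ne0,\infty$ therefore span a space of dimension at most $\mathcal N^\pm(q)+1$, and there are two more generators.
\end{proof}

The next statement is a form of Ihara's lemma, and the proof follows Ribet [R].

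\begin{lemma}[Dependence on $x$]\label{lem:ihara}
There is a $\gamma\in\Gamma(qR)$ for which the function $\Psi\{\infty,\gamma\infty\}$ on $\PP(\Fq)$ is not constant.
\end{lemma}

\begin{proof}
There is a prime $p\equiv1\bmod qR$ with $a_p\not\equiv2\bmod\mm$. Otherwise, by Chebotarev's theorem, $\overline\rho_f$ would be unipotent on the normal subgroup fixing the $qR$-th roots of unity. Being irreducible, it would be trivial there. It would then have abelian image, which is impossible. Conjugation by $\Gamma$ or $\varepsilon$ preserves the Hecke systems modulo $R$ for this $p$, and their elements act trivially on $\mathcal P/\mm\mathcal P$. So each such system satisfies
\begin{equation}\label{eq:hecke}
\sum_i\Phi(\xi_iD)=a_p\Phi(D).
\end{equation}

Since $\Gamma(R)$ acts trivially on $\EE$, the formula $\kappa(\gamma)=\Phi\{z,\gamma z\}$ defines a homomorphism $\Gamma(R)\to\EE$ which does not depend on the cusp $z$. It vanishes on parabolic elements. It is not zero: the cusps $z$ and $\xi_iz$ are equivalent under $\Gamma(R)$, so $\kappa=0$ would turn (\ref{eq:hecke}) into $2\Phi=a_p\Phi$.

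On $\Gamma_x=g_x^{-1}\Gamma(R)g_x\supset\Gamma(qR)$ define
$$\kappa_x(\gamma)=g_x^{-1}\kappa(g_x\gamma g_x^{-1})=\Psi\{\infty,\gamma\infty\}(x).$$
Suppose that all the $\kappa_x$ agree on $\Gamma(qR)$. Conjugation by $\Gamma(R)$ permutes them, so their common restriction is invariant under it. The quotient $\Gamma(R)/\Gamma(qR)=SL_2(\Fq)$ is perfect and has trivial Schur multiplier, so $H^2(SL_2(\Fq),\EE)=0$ for the trivial action. By inflation and restriction, the common restriction extends to a homomorphism $\kappa':\Gamma(R)\to\EE$.

Fix $x$, and let $H=\Gamma(R)\cap\Gamma_x$, the stabilizer of $x$ in $\Gamma(R)$. On $H$, the difference $\kappa_x-\kappa'$ depends only on $\gamma$ modulo $qR$. Let $\xi_i$ be a Hecke system modulo $qR$. For $\gamma\in\Gamma(R)$ write $\xi_i\gamma=\gamma_i\xi_{i'}$, where $i\mapsto i'$ is a permutation, $\gamma_i\in\Gamma$ and $\gamma_i\equiv\gamma\bmod qR$. Equation (\ref{eq:hecke}) for the system $g_x\xi_ig_x^{-1}$ gives $\sum_i\kappa_x(\gamma_i)=a_p\kappa_x(\gamma)$ for $\gamma\in H$. Hence
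$$(a_p-2)\kappa_x(\gamma)=\sum_i\kappa'(\gamma_i)-2\kappa'(\gamma)\qquad(\gamma\in H).$$
The right side is a homomorphism on all of $\Gamma(R)$. So $\kappa_x$ extends to the amalgam $\Gamma(R)*_H\Gamma_x$, which is the principal congruence subgroup of level $R$ in $SL_2(\Z[1/q])$ [S2, II.1.4].

This extension has finite image, because the amalgam is finitely generated and $\ell\EE=0$. Every subgroup of finite index in $SL_2(\Z[1/q])$ is a congruence subgroup [S1], so $\kappa$ vanishes on $\Gamma(R')$ for some multiple $R'$ of $R$. But $\Gamma(R)$ is generated by $\Gamma(R')$ and parabolic elements [W]. Thus $\kappa=0$, a contradiction.
\end{proof}

\section{A linear system on the affine line}

This section does not involve modular forms. All implied constants are absolute.

\begin{lemma}[Small representations]\label{lem:small}
In a representation over $\Bbbk$ of the affine group of $\Fq$, of dimension less than $q-1$, the translations act trivially.
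\end{lemma}

\begin{proof}
The translations can be diagonalized, as $\ell\ne q$. The dilations permute their $q-1$ non-trivial characters transitively.
\end{proof}

Let $Q$ be a finite-dimensional vector space over $\Bbbk$ with a linear involution $\iota$. Call a non-zero space $V$ of functions $\Fq\to Q$ \emph{admissible} if its elements vanish at $0$ and it is stable under $F(y)\mapsto F(uy)$ for all $u\in\Fq^*$. For a sequence $X=(t_1,\dots,t_n)$ in $\Fq$, repetitions allowed, let $Z_V(X)$ be the space of $(c_1,\dots,c_n)\in V^n$ such that
\begin{equation}\label{eq:system}
c_i(t_j-t_i)=\iota\,c_j(t_i-t_j)\qquad\text{for all }i,j.
\end{equation}
We call these the solutions on $X$. Let $X_n$ denote a sequence of $n$ independent uniformly random points, and put $e_V(n)=\Ex\dim Z_V(X_n)$.

Say that $X$ is \emph{determining} for $V$ if there is no $s\in\Fq$ for which a non-zero element of $V$ vanishes on $X-s$. By (\ref{eq:system}), a solution which is zero on a determining subsequence is zero.

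\begin{lemma}[Sampling]\label{lem:sample}
Let $V$ be admissible of dimension $d\le q$. If $n\ge44d\log q$, then $X_n$ is determining with probability at least $1-q^{-20}$. Consequently
$$\dim Z_V(\Fq)\ll d^2\log q,\qquad e_V(n)\ll d^2\log q\quad\text{for all }n\le q^2 .$$
\end{lemma}

\begin{proof}
Choose $S\subset\Fq^*$, with $|S|\le d$, on which no non-zero element of $V$ vanishes. Every dilate $uS$ has the same property. So for a subspace $V'\subset V$, the ranks on $V'$ of the evaluations at the points of $uS$ add up to at least $\dim V'$. Averaging over $u$ shows that evaluation at a random point of $\Fq$ has expected rank at least $\dim V'/2d$. The elements of $V$ vanishing on $X_n-s$ therefore form a space of expected dimension at most $d(1-1/2d)^n\le q^{-21}$. Now sum over $s$. The last assertions follow by restricting solutions to $\lceil44d\log q\rceil$ determining points, and by using $\dim Z_V(X_n)\le nd$ otherwise.
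\end{proof}

The obstruction to extending a solution to a further point, which we place at $0$, is measured by
$$B_V(X)=\Big\{\big(F(t_j)-\iota\,c_j(-t_j)\big)_{j\le n}:\ F\in V,\ c\in Z_V(X)\Big\}\subset Q^n .$$
This space contains the restriction $V|_X$. If it equals $V|_X$, then every solution on $X$ extends to $(X,0)$. Deleting coordinates maps $B_V(X)$ into $B_V(A)$ for every subsequence $A$, and $B_V(uX)=B_V(X)$ for $u\in\Fq^*$.

The kernel of $V\oplus Z_V(X)\to B_V(X)$ is $Z_V(X,0)$. Since (\ref{eq:system}) is invariant under translation, $b(n)=\Ex\dim B_V(X_n)$ satisfies
$$b(n)=d+e_V(n)-e_V(n+1),$$
where $d=\dim V$. As $0\le e_V(n)\le nd$, the sum over $h\le n<2h$ shows that
\begin{equation}\label{eq:bsmall}
\text{every interval }[h,2h),\ h\in\Z_{\ge1},\text{ contains an }n\text{ with }b(n)\le2d .
\end{equation}

We next extend the elements of $B_V(X)$ to functions on all of $\Fq$. We do so by a majority vote, as in the self-correction of Blum, Luby and Rubinfeld [BLR]. A pair of sequences $A,A'$ is \emph{good for $t$} if the maps
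$$B_V(A,t)\to B_V(A),\qquad B_V(A',t)\to B_V(A')$$
are injective and $B_V(A,A',t)\to B_V(A,A')$ is surjective. A family of sequences, which we call blocks, is \emph{coherent} if for every $t\ne0$ more than four fifths of its pairs are good for $t$. Put $K=\lceil5000\log q\rceil$.

\begin{lemma}[Coherent blocks]\label{lem:coherent}
If $V$ is admissible of dimension $d$, there is an integer $a=a_V\le960d$ such that any given number $K'\ge K$ of independent copies of $X_a$ are coherent with probability at least $1-q^{-24}$.
\end{lemma}

\begin{proof}
Let $\alpha(n)$ and $\beta(n)$ be the expected dimensions of the kernel and cokernel of $B_V(X_n,t)\to B_V(X_n)$, where $t$ is a further random point. Then
$$b(n+1)-b(n)=\alpha(n)-\beta(n).$$
The kernel is $\{w\in Q:(0,w)\in B_V(X_n,t)\}$, which shrinks as $n$ grows, so $\alpha$ is non-increasing. The subspaces of $B_V(X_n)$ supported on single coordinates are independent, so by symmetry $n\,\alpha(n-1)\le b(n)$.

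Take $h=320d$, and choose $n_1\in[h,2h)$ with $b(n_1)\le2d$. Then $\alpha(n)\le2d/h$ for $n\ge n_1$, and
$$\sum_{n_1\le n<6h}\beta(n)\le b(n_1)+5h\cdot\frac{2d}h\le12d .$$
So some $a\in[2h,3h)$ has $\beta(2a)\le12d/h$, and then $2\alpha(a)+\beta(2a)\le1/20$. By dilation, the probability that two random blocks are not good for $t$ is the same for all $t\ne0$. It is therefore at most $1/10$.

Changing one block changes the proportion of good pairs by at most $2/K'$. By the bounded differences inequality [McD], this proportion is at most $4/5$ with probability at most $e^{-K'/200}\le q^{-25}$. Now sum over $t$.
\end{proof}

The blocks of a sequence $X$ of length at least $Ka$ will be its first $K$ consecutive segments of length $a$. Suppose that they are coherent, and let $v\in B_V(X)$ and $t\ne0$. Say that a block $A$ \emph{predicts} $w\in Q$ if $w$ is the only element with $(v|_A,w)\in B_V(A,t)$. The two blocks of a good pair predict the same value. Some block forms a good pair with more than $\frac45(K-1)$ others. So more than $\frac45K$ blocks, which can be chosen independently of $v$, predict one value. Call it $v^*(t)$, and put $v^*(0)=0$.

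The map $v\mapsto v^*$ is linear, and $v^*$ depends only on the restriction of $v$ to the blocks. It has three further properties.

\begin{itemize}
\item[(a)] If $F\in V$, then $(F|_X)^*=F$. This is because $F|_{(A,t)}\in B_V(A,t)$.
\item[(b)] $v^*|_X=v$. If $t_j\ne0$, use a block $A$ of the majority which does not contain the index $j$; we have $(v|_A,v_j)\in B_V(A,t_j)$. If $t_j=0$, both sides are $0$.
\item[(c)] Let $X$ and $X'$ be disjoint segments of a sequence $X''$. Suppose that the blocks of each are coherent, and that so are all $2K$ blocks together. Then $(v|_X)^*=(v|_{X'})^*$ for $v\in B_V(X'')$. Indeed, one value is predicted by more than $\frac85K$ of the blocks, hence by more than $\frac35K$ of those in each segment.
\end{itemize}

Let $B_V^*(X)=\{v^*:v\in B_V(X)\}$ if the blocks of $X$ are coherent, and $B_V^*(X)=V$ otherwise. This is a space of functions containing $V$. The construction commutes with dilations, so the distribution of $B_V^*(X_n)$ is invariant under them. Also $B_V^*(X)$ shrinks when $X$ is lengthened, so (\ref{eq:bsmall}) gives
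\begin{equation}\label{eq:Bstar}
\Ex\dim\big(B_V^*(X_n)/V\big)\le2\dim V\qquad(n\ge2Ka_V).
\end{equation}

We would like independent copies of $B_V^*(X_n)$ to have little in common. If they share a large part, we absorb it into $V$. This creates many new solutions, so by Lemma \ref{lem:sample} it cannot go on for long.

\begin{lemma}[Enlarging $V$]\label{lem:enlarge}
Let $q$ be large, and let $V$ be admissible of dimension $d\le q^{1/3}$. There are an admissible $W\supset V$ with $\dim W\le2d$ and an integer $n$ with $2Ka_W\le n\ll d\log q$, such that
\begin{equation}\label{eq:half}
\Ex\dim\big((Y\cap B_W^*(X_n))/W\big)\le\tfrac12\dim(Y/W)
\end{equation}
for every space $Y\supset W$ of functions $\Fq\to Q$ vanishing at $0$.
\end{lemma}

\begin{proof}
Consider all admissible $W\supset V$ with $\dim W\le10d$. Take $n=\lceil Cd\log q\rceil$ with $C$ a large absolute constant. By Lemmas \ref{lem:sample} and \ref{lem:coherent}, all these $W$ satisfy $n\ge2Ka_W$ and $e_W(n+1)\le(n+1)d/2$. Choose the $W$ for which
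\begin{equation}\label{eq:potential}
\frac{e_W(n+1)}{n+1}-\frac{\dim W}2
\end{equation}
is largest. Comparison with $V$ shows that $\dim W\le2d$.

Let $\Delta(Y)$ be the left side of (\ref{eq:half}) minus the right side. Like (\ref{eq:potential}), it takes finitely many values. Since $(Y+Y')\cap B\supset(Y\cap B)+(Y'\cap B)$ for every space $B$, we have
$$\Delta(Y+Y')+\Delta(Y\cap Y')\ge\Delta(Y)+\Delta(Y').$$
As in the construction of the Harder--Narasimhan filtration, a sum of spaces maximizing $\Delta$ again maximizes it, so there is a unique largest such space $Y$. Since $\Delta$ is invariant under dilations, $Y$ is admissible. Suppose that $\Delta(Y)>0$. Then (\ref{eq:Bstar}) gives $\dim(Y/W)\le4\dim W$, so $\dim Y\le10d$.

Let $X=(t_1,\dots,t_{n+1})$. The quotient $Z_Y(X)/Z_W(X)$ embeds in $(Y/W)^{n+1}$. Fix $i$, let $X^{(i)}=(t_j-t_i)_{j\ne i}$, and take an element of $Y\cap B_W^*(X^{(i)})$ which is not in $W$. It has the form $v^*$. By (b) there are $F\in W$ and $(c_j)_{j\ne i}\in Z_W(X^{(i)})$ with
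$$v^*(t_j-t_i)=F(t_j-t_i)-\iota\,c_j(t_i-t_j)\qquad(j\ne i).$$
Setting $c_i=F-v^*$ gives an element of $Z_Y(X)$. Its image in $(Y/W)^{n+1}$ is $-v^*$ in the $i$-th place and $0$ elsewhere. Adding the contributions of all $i$ and taking expectations, we find
$$e_Y(n+1)-e_W(n+1)\ge(n+1)\,\Ex\dim\big((Y\cap B_W^*(X_n))/W\big).$$
So replacing $W$ by $Y$ increases (\ref{eq:potential}) by at least $\Delta(Y)>0$. This contradicts the choice of $W$.
\end{proof}

Keep $V$, $W$ and $n$ as in the lemma. Let $J=\lceil10\log q\rceil$, and let $X$ be the concatenation of independent copies $X^1,\dots,X^J$ of $X_n$. Apply (\ref{eq:Bstar}) to $X^1$, and then (\ref{eq:half}) to $X^2,\dots,X^J$ in turn, each time conditioning on the earlier copies. This gives
$$\Ex\dim\Big(\bigcap_{i\le J}B_W^*(X^i)\Big/W\Big)\le2^{1-J}\cdot4d\le q^{-6}.$$
With probability at least $1-2q^{-6}$, therefore, the intersection is $W$ and the coherence conditions of (c) hold for all the pairs $X^1,X^i$.

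Assume this. Let $X'$ be any sequence beginning with $X$, and let $v\in B_W(X')$. By (c), the function $v^*=(v|_{X^1})^*$ lies in every $B_W^*(X^i)$, so it lies in $W$. By (b), $v\in W|_{X'}$. Hence every element of $Z_W(X')$ extends to $(X',0)$.

With probability at least $1-q^{-4}$, this holds for all $q$ translates of $X$, and $X$ is also determining for $W$. A solution on any sequence beginning with $X$ can then be extended to all the points of $\Fq$, one at a time. Equal points carry equal functions, since $X$ is determining. So the solution is the restriction of an element $(c_s)$ of $Z_W(\Fq)$.

The affine group acts on $Z_W(\Fq)$ by $c_s(y)\mapsto c_{us+w}(uy)$. By Lemma \ref{lem:sample}, this space has dimension $\ll q^{2/3}\log q$. So by Lemma \ref{lem:small}, $c_s$ does not depend on $s$. Since every solution with values in $V$ has values in $W$, we arrive at the following.

\begin{theorem}\label{thm:rigid}
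There is an absolute constant $C$ with this property. Let $q\ge C$, let $V$ be admissible of dimension $d\le q^{1/3}$, and let $n\ge Cd\log^2q$. Then, with probability at least $1-q^{-4}$, every element of $Z_V(X_n)$ has the form $(c,\dots,c)$, where $c(y)=\iota\,c(-y)$ for all $y\in\Fq$.
\end{theorem}

\section{Counting the twists}

We return to the space $V=V_f$, extending its elements by $0$ at $y=0$. It is non-zero by Lemma \ref{lem:ihara}. We want to show that $d=\dim V\gg q^{1/3}/\log q$, so we may assume that $q$ is large and $d\le q^{1/3}$.

Let $G=PGL_2(\Fq)$, and let $\Gamma$ act on functions $\lambda:G\to\EE$ by $(\gamma\lambda)(h)=\gamma\,\lambda(h\gamma)$. An \emph{edge} is an ordered pair of distinct points of $\PP(\Fq)$, and $h\in G$ lies over the edge $(h\infty,h0)$. The elements over the same edge as $h$ are the $h\mat y001$. We call the function $y\mapsto\lambda\big(h\mat y001\big)$ a \emph{row} of $\lambda$, and we say that $\lambda$ vanishes on the edge if this row is zero.

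Let $\ZZ$ be the space of symbols $\Lambda$, with values in these functions, such that all the rows of $\lambda=\Lambda\{0,\infty\}$ lie in $V$. Let $\ZZ_0$ be the subspace of those with $\Lambda\{\infty,\gamma\infty\}=0$ for all $\gamma\in\Gamma(qR)$. The group $G$ acts on both by left translation.

For $x\in\PP(\Fq)$, the formula
$$\Lambda_x(D)(h)=\Psi(D)(h^{-1}x)$$
defines an element of $\ZZ$, and $g\Lambda_x=\Lambda_{gx}$ for $g\in G$. By Lemma \ref{lem:ihara}, the $\Lambda_x$ are not all congruent modulo $\ZZ_0$. The upper triangular subgroup of $G$ is the affine group, and the conjugates of its translations generate a group which is transitive on $\PP(\Fq)$. So Lemma \ref{lem:small} gives
\begin{equation}\label{eq:lower}
\dim\ZZ/\ZZ_0\ge q-1 .
\end{equation}

For the upper bound we take cones over a set of base points. With a single base point this is the familiar way to bound the cohomology of a complete complex; compare [LM]. The relations (\ref{eq:manin}) now read
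\begin{equation}\label{eq:triangle}
\lambda(h)=-\sigma\lambda(h\sigma),\qquad \lambda(h)=U\lambda(hU)+U'\lambda(hU').
\end{equation}
If $(h\infty,h0,h1)=(r,s,t)$, then $h\sigma$, $hU$ and $hU'$ lie over $(s,r)$, $(r,t)$ and $(t,s)$. In particular, vanishing on an edge does not depend on its orientation.

Let $Q=\EE\oplus\EE$, and let $\iota$ exchange the two summands. For $F\in V$ put
$$\widetilde F(y)=\big(F(y),\,UF(-y)\big).$$
These functions form an admissible space $\widetilde V$ of dimension $d$. For each $r\in\PP(\Fq)$ fix $h_r\in G$ with $h_r\infty=r$. Given a sequence $X$ in $\PP(\Fq)$, let $X[r]$ be the sequence in $\Fq$ obtained by deleting the terms equal to $r$ and applying $h_r^{-1}$.

There is a sequence $X$ of length $\ll d\log^2q$, with an initial segment $S$ of length $\ll d\log q$, such that for every $r$:
\begin{itemize}
\item[(i)] $S[r]$ is determining for $V$;
\item[(ii)] the conclusion of Theorem \ref{thm:rigid} holds for $\widetilde V$ and $X[r]$.
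\end{itemize}
To see this, take $X$ at random, with $S$ and $X$ twice as long as Lemma \ref{lem:sample} and Theorem \ref{thm:rigid} require. The chance that more than $n$ out of $2n$ terms equal $r$ is at most $(4/q)^n$. Once we know which terms equal $r$, the terms of $X[r]$ are independent and uniform. So the probability of failure, summed over $r$, is $O(q^{-3})$.

Condition (i) has the following consequence for any element of $\ZZ$:
\begin{equation}\label{eq:vanish}
\begin{gathered}
\text{if $\lambda$ vanishes on $(r,t)$ and $(s,t)$ for all $t\in S\setminus\{r,s\}$,}\\
\text{then $\lambda$ vanishes on $(r,s)$.}
\end{gathered}
\end{equation}
Indeed, write $s=h_rs'$. By (\ref{eq:triangle}), the row $y\mapsto\lambda\big(h_r\mat y{s'}01\big)$ vanishes on $S[r]-s'$, so it is zero.

Let $\ZZ_1\subset\ZZ$ consist of the symbols for which $\lambda$ vanishes on all the edges $(r,t)$ with $r\in X$ and $t\in S$. Each edge imposes at most $d$ linear conditions, so
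\begin{equation}\label{eq:upper}
\dim\ZZ/\ZZ_1\ll d^3\log^3q .
\end{equation}
We claim that $\ZZ_1\subset\ZZ_0$. Let $\Lambda\in\ZZ_1$. By (\ref{eq:vanish}), $\lambda$ vanishes on every edge with both ends in $X$. Fix any $r\in\PP(\Fq)$, and for $s\in\Fq$ put
$$F_s(y)=\lambda\big(h_r\mat ys01\big),$$
an element of $V$. For distinct $s,t\in X[r]$, take $h=h_r\mat{t-s}s01$ in (\ref{eq:triangle}). The last term vanishes, and we get
$$F_s(t-s)=UF_t(t-s).$$
This equation, together with the one obtained by exchanging $s$ and $t$, says that $\widetilde F_s(t-s)=\iota\widetilde F_t(s-t)$. By (ii), all the $F_s$ with $s\in X[r]$ are equal to one function $F^r\in V$, and $UF^r(y)=F^r(y)$ for all $y$. If $r\in X$, then $F^r=0$.

Define $\theta:G\to\EE$ by
$$\theta\big(h_r\mat ys01\big)=F^r(y)\qquad(r\in\PP(\Fq),\ y\in\Fq^*,\ s\in\Fq).$$
It is fixed by $U$ and by $-1$, which generate the stabilizer of $\infty$ in $\Gamma$. So
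$$\Theta\{\gamma\infty,\gamma'\infty\}=\gamma'\theta-\gamma\theta\qquad(\gamma,\gamma'\in\Gamma)$$
defines a symbol. Its value at $\{0,\infty\}$ is $\theta-\sigma\theta$, whose rows lie in $V$ by (\ref{eq:flip}). Since $\Gamma(qR)$ fixes $\theta$, we have $\Theta\in\ZZ_0$.

Over any edge $(r,t)$ with $t\in X$ we have $\theta=\lambda$, and also $\sigma\theta=0$ because $F^t=0$. Thus $\lambda-(\theta-\sigma\theta)$ vanishes on all such edges. By (\ref{eq:vanish}) it vanishes on every edge. Hence $\Lambda=\Theta$, which proves the claim.

Now (\ref{eq:lower}) and (\ref{eq:upper}) give $d^3\log^3q\gg q$. With Lemma \ref{lem:expand}, this establishes (\ref{eq:intro}).

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $q_0$ with this property. Let $f$ be a newform of weight $k\ge2$ on $\Gamma_1(N)$, and let $\ell\nmid2N$ be a prime at which $\overline\rho_f$ is irreducible. Let $q\ge q_0$ be a prime not dividing $N\ell$, and fix a sign $\pm$. Then there are at least
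$$\frac{c\,q^{1/3}}{\log q}$$
primitive characters $\chi$, with conductor dividing $Nq$ and divisible by $q$, such that $L^*(\chi,j)\notin\phi(Nq)\mm$ for some $j$ with $1\le j\le k-1$ and $(-1)^{j-1}\chi(-1)=\pm1$. If $\ell\nmid\phi(Nq)$, these values do not lie in $\mm$.
\end{theorem}

Suppose that $N$ is squarefree and $f$ has trivial character. Then $f\otimes\chi=\sum a_n\chi(n)e(nz)$ for every primitive $\chi$. If $\chi$ has conductor $n$, we therefore have $\tau(\overline\chi)(f\otimes\chi)(z)=\sum_{a\bmod n}\overline\chi(a)f(z+a/n)$. By (\ref{eq:slash}) this gives $L^*(\chi,j)\in\OO$ when $\ell\nmid n$. In this case the values outside $\mm$ are units.

\begin{corollary}
Let $E/\Q$ be a semistable elliptic curve of conductor $N$, with N\'eron periods $\Omega_E^\pm$. Let $\ell\nmid2N$ be a prime for which $E[\ell]$ is irreducible. Let $q\ge q_0$ be a prime with $q\nmid N\ell$ and $\ell\nmid\phi(Nq)$. Then
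$$\tau(\overline\chi)L(E,\chi,1)/\Omega_E^{\chi(-1)}$$
is a unit of $\OO$ for at least $cq^{1/3}/\log q$ primitive characters of each parity with conductor dividing $Nq$.
\end{corollary}

\begin{proof}
As $\ell$ is odd, $E[\ell]$ is absolutely irreducible. The periods $2\pi i\Omega^\pm$ and $\Omega_E^\pm$ agree up to units. Indeed, the Manin constant is prime to $\ell$ [Maz], $E$ has no rational $\ell$-isogeny, and with $p$ as in Lemma \ref{lem:ihara} the unit $a_p-p-1$ carries every integral between cusps into the period lattice.
\end{proof}

\begin{corollary}
Let $f$ have level $1$, and let $q\ge q_0$ be a prime with $\ell\nmid q(q-1)$. Then there is a $j$ such that $L^*(\chi,j)$ is a unit of $\OO$ for at least $cq^{1/3}/(k\log q)$ characters of conductor $q$.
\end{corollary}

\begin{remark}
One expects a positive proportion of the values to be non-zero modulo $\mm$, and we do not prove this. The exponent $1/3$ comes from (\ref{eq:upper}), where about $d$ base points span about $d^2$ edges, each with $d$ unknowns. For $N>1$ the argument also does not show that the conductor can be taken to be exactly $q$, because the relations (\ref{eq:manin}) mix the expansions of $f$ at different cusps.
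\end{remark}

\end{document}
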